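# Exact boundary of the paramagnetic phase of the random field Ising model on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the random field Ising model on the Bethe lattice of degree two, a necessary and sufficient condition for the existence of a unique paramagnetic phase is proved. At every positive temperature and for every symmetric field distribution, the Gibbs state is almost surely unique if and only if the leading eigenvalue of the iteration linearized at the paramagnetic state is at most one. The spontaneous magnetization is continuous and vanishes as the square root of the excess of this eigenvalue over one. For a dichotomous field, the lower bound for ferromagnetism proposed by Bruinsma turns out to be a strict upper bound at all temperatures below $T_c$. The coexistence of stable paramagnetic and ferromagnetic phases, left open by Nowotny, Patzlaff and Behn [Phys. Rev. E **65**, 016127], is shown to be impossible for degree two and to occur for every higher degree.

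## I. Introduction

In the random field Ising model (RFIM), a ferromagnetic coupling $J$ competes with quenched local fields. On the Bethe lattice of degree $k$, the tree in which each vertex has $k+1$ neighbours, the model reduces to a random iteration for an effective field. Even so, the extent of its paramagnetic phase has been known rigorously only through bounds.

Most of these concern $k=2$ and the dichotomous field $\pm h$. Bruinsma [1] proposed a line $h_B(T)$ below which the model should be ferromagnetic. Bleher, Ruiz and Zagrebnov [2] proved ferromagnetism for weak fields below the critical temperature $T_c$ of the pure model, and almost sure uniqueness for $h\ge 2J$. Nowotny, Patzlaff and Behn [3] lowered the uniqueness bound by a computer evaluated estimate, which remains above $h_B$. Their simulations placed the instability of the paramagnetic state well below $h_B$. They asked whether Bruinsma's bound fails or a stable paramagnetic phase coexists with the ferromagnetic ones. Later results on the decay of correlations, such as [4,5], again give sufficient conditions of strong disorder type.

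More is known from the cavity method. First order lines and a tricritical point on Bethe lattices were reported in [6]. Matsuda *et al.* [7] found numerically a continuous transition for $k=2$ and hysteresis for $k=3$. Morone, Parisi and Ricci-Tersenghi [8] located the transition for $k=2$ and Gaussian fields by the divergence of the susceptibility, which is an eigenvalue condition. Such a condition only tests infinitesimal perturbations. It does not exclude ferromagnetic phases far from the paramagnetic one.

We prove that for $k=2$ this local test decides global uniqueness, for every symmetric field distribution. We also show that no other degree $k\geq 2$ has this property.

Section II fixes the notation. The criterion and the order of the transition are established in Sec. III. Section IV treats the dichotomous field: it gives an explicit upper bound, the position of the transition near $T_c$, and coexistence for $k\ge3$. Section V discusses the results, and three technical estimates are collected in the Appendix.

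## II. The model

The spins $S_y=\pm1$ have the formal Hamiltonian
$$H=-J\sum_{\langle y,y'\rangle}S_yS_{y'}-\sum_y h_yS_y. \tag{1}$$
The fields $h_y$ are independent with a common symmetric law $\rho$. We fix $J>0$, take $k\ge2$ and $0<\beta=(k_BT)^{-1}<\infty$, and put $\theta=\tanh\beta J$.

Summing over the spins of the subtree with root $y$ produces an effective field $g_y\in I:=[-J,J]$ on the predecessor of $y$. With $\mathcal S(y)$ the set of successors, one has [2,3]
$$g_y=A\Big(h_y+\sum_{y'\in\mathcal S(y)}g_{y'}\Big),\qquad \tanh\beta A(x)=\theta\tanh\beta x. \tag{2}$$
The function $A$ is odd, and
$$A'(x)=\frac{\tanh\beta(x+J)-\tanh\beta(x-J)}2=\frac{\sinh2\beta J}{\cosh2\beta J+\cosh2\beta x}\in(0,\theta]. \tag{3}$$

Frozen spins at distance $R$ correspond to the boundary conditions $g^b\equiv\pm J$. The resulting fields $g_R^\pm$ enclose those of all other boundary conditions and converge monotonically to limits $g^\pm$. We denote their laws by $\mu_R^\pm$ and $\mu^\pm$. The reflection $g\mapsto-g$ exchanges the plus and minus laws.

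Since $A$ is strictly increasing, the probability that $g^+=g^-$ equals its own $k$-th power, so it is $0$ or $1$. If $\mu^+=\mu^-$, the Gibbs state is almost surely unique, and we speak of a *unique paramagnetic phase*. Otherwise the plus and minus states differ almost surely, and the model is *ferromagnetic*. The magnetization
$$m=\mathbb E\tanh\beta\Big(h_y+\sum_{i=1}^{k+1}g_i^+\Big), \tag{4}$$
with independent copies $g_i^+$ of $g^+$, is positive exactly in the second case.

Until Sec. IV C we take $k=2$. For finite signed measures on $I$, define the symmetric bilinear map
$$F(\alpha,\alpha')=A_\#(\rho*\alpha*\alpha'), \tag{5}$$
where $A_\#$ denotes the image under $A$. One step of (2) maps a law $\mu$ to $F(\mu,\mu)$. Write $\mu=s+a$, where $s$ is a symmetric probability measure and $a$ is antisymmetric. The step then reads
$$s\mapsto F(s,s)+F(a,a),\qquad a\mapsto2F(s,a). \tag{6}$$

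A *paramagnetic sequence* is a sequence of laws $p_{R+1}=F(p_R,p_R)$ with symmetric $p_0$. Zero boundary conditions give $p_0=\delta_0$. By the Schauder–Tychonoff theorem there is also a constant such sequence, that is, a symmetric fixed point $p$.

Finally, let $s$ be a symmetric law and let $\xi_1,\xi_2,\dots$ be independent with law $\rho*s$. Put
$$\lambda(s)=2\lim_{n\to\infty}\Big(\mathbb E\prod_{l=1}^nA'(x_l)\Big)^{1/n},\qquad x_1=\xi_1,\quad x_{l+1}=A(x_l)+\xi_{l+1}. \tag{7}$$
The limit exists, cf. Appendix 1. It is the growth factor per generation of the mean response to the boundary condition when the side branches carry fields of law $s$.

## III. Exact criterion for the existence of a unique paramagnetic phase

The aim of this section is the following result.

*Let $k=2$. For every $T>0$, every symmetric $\rho$ and every paramagnetic sequence,*
$$\text{the Gibbs state is almost surely unique}\iff\Lambda:=\limsup_{R\to\infty}\lambda(p_R)\le1. \tag{8}$$
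*The magnetization is continuous in $(\beta,\rho)$, with the weak topology for $\rho$. Every point of uniqueness has a neighbourhood in which all paramagnetic sequences converge to a single fixed point $p$, the function $\Lambda=\lambda(p)$ is continuous, and*
$$c\,(\Lambda-1)_+^{1/2}\le m\le C\,(\Lambda-1)_+^{1/2} \tag{9}$$
*with constants $0<c\le C<\infty$.*

### A. The linearized iteration

The operator governing (7) is familiar from replica and cavity calculations [8–10]. We realize it on a space of holomorphic functions, a device known from dynamical systems [11].

Put $r=\sqrt\theta$ and $w(g)=r^{-1}\tanh\beta g$, so that $w(I)=[-r,r]$. In the coordinate $z=w(g)$, the map $g\mapsto A(g+\xi)$ becomes
$$\varphi_\xi(z)=r\,\tau_\xi(rz),\qquad\tau_\xi(z)=\frac{z+\tanh\beta\xi}{1+z\tanh\beta\xi}.$$

Let $\mathcal H$ be the Bergman space of holomorphic functions on the unit disc with real Taylor coefficients and finite norm $\|\psi\|^2=\pi^{-1}\int|\psi|^2\,d^2z$. The monomials are orthogonal, with $\|z^{n-1}\|^2=1/n$. Convergence in $\mathcal H$ implies uniform convergence on $[-r,r]$. For a symmetric law $s$ and $\xi$ of law $\rho*s$, define
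$$K_s\psi(z)=2\,\mathbb E\big[\varphi_\xi'(z)\,\psi(\varphi_\xi(z))\big],\qquad\text{that is,}\quad K_s=2\,\mathbb E[DU_\xi D]. \tag{10}$$
Here $D\psi(z)=r\psi(rz)$ and $U_\xi\psi=\tau_\xi'\cdot(\psi\circ\tau_\xi)$. We also need the parity operator $P\psi(z)=\psi(-z)$.

The operator $D$ is diagonal and compact. The $\tau_\xi$ form a group of automorphisms of the disc. Hence the $U_\xi$ form a strongly continuous unitary group, with $U_\xi^*=U_{-\xi}=PU_\xi P$. As $\xi$ is symmetric, $K_s$ is compact, self-adjoint and commutes with $P$.

The generator of $U_\xi$ is $\psi\mapsto\beta((1-z^2)\psi)'$. Each of its powers, applied after $D$, is a bounded operator. Thus $\xi\mapsto DU_\xi D$ has bounded derivatives in operator norm. It follows that $K_s$ is norm continuous in $(\beta,\rho,s)$ and that
$$\|K_s-K_{s'}\|\le C\,W(s,s'), \tag{11}$$
where $W$ is the $L^1$ distance of the distribution functions. Constants in this section are locally uniform in $(\beta,\rho)$.

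Two Perron–Frobenius properties are proved in Appendix 1.

* **(i)** One has $\|K_s\|=\lambda(s)$. This is a simple eigenvalue, whose eigenfunction $f_s$ is even and strictly positive on $[-r,r]$.
* **(ii)** On the orthogonal complement of $f_s$, and in particular on odd functions, the norm of $K_s$ is at most $q\lambda(s)$. The constant $q<1$ does not depend on $s$.

Since $K_s$ is affine in $s$, property (i) shows that $\lambda$ is convex.

We identify a signed measure $\alpha$ of total mass zero on $I$ with the function
$$\sum_{n\ge1}M_n(\alpha)z^{n-1}\in\mathcal H,\qquad M_n(\alpha)=\int w^n\,d\alpha .$$
This identification is injective. Because $|w|\le r<1$, weak convergence with bounded total variation implies convergence in $\mathcal H$. Note that *symmetric measures become odd functions, and antisymmetric measures become even functions*. If $\Psi'=\psi$, then
$$\langle\alpha,\psi\rangle=\int\Psi(w(g))\,d\alpha(g). \tag{12}$$

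If $\mu$ stochastically dominates $\mu'$, (12) gives $\langle\mu-\mu',\psi\rangle\ge0$ whenever $\psi\ge0$ on $[-r,r]$. The inequality is strict if $\psi>0$ there and $\mu\ne\mu'$. Equation (12) also gives $\langle2F(s,\alpha),\psi\rangle=\langle\alpha,K_s\psi\rangle$. By self-adjointness,
$$2F(s,\alpha)=K_s\alpha. \tag{13}$$

### B. An identity for degree two

We now use the edge and site terms of the Bethe free energy [12]. Expanding the edge term in moments, as is done in interpolation bounds for diluted spin glasses [13], gives for measures of mass zero
$$\iint\ln\big(1+w(g)w(g')\big)\,d\alpha(g)\,d\alpha'(g')=\sum_{n\ge1}\frac{(-1)^{n-1}}nM_n(\alpha)M_n(\alpha')=\langle\alpha,P\alpha'\rangle .$$
Moreover,
$$1+w(A(x))\,w(g)=\frac{\cosh\beta(x+g)}{\cosh\beta x\,\cosh\beta g}.$$
Therefore any three measures of mass zero satisfy
$$\langle F(\alpha_1,\alpha_2),P\alpha_3\rangle=\int\ln\frac{\cosh\beta(h+g_1+g_2+g_3)}{\cosh\beta h}\,d\rho(h)\prod_{i=1}^3d\alpha_i(g_i). \tag{14}$$
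The two omitted terms are bounded, and each is independent of one of the $g_i$, so they integrate to zero.

The right hand side of (14) is symmetric in the three measures. Let $a$ be antisymmetric, let $s,s'$ be symmetric laws, and put $d=s-s'$. Then $Pa=a$ and $Pd=-d$. Comparing the triples $(a,a,d)$ and $(d,a,a)$ gives $-\langle F(a,a),d\rangle=\langle F(d,a),a\rangle$. With (13) this becomes
$$2\,\langle F(a,a),\,s-s'\rangle=\langle a,(K_{s'}-K_s)\,a\rangle. \tag{15}$$
This identity relates the effect of a magnetization on the symmetric part of the law to the effect of that part on the stability.

We shall also use that
$$F(\alpha,\alpha')=0\quad\Longrightarrow\quad\alpha=0\ \text{ or }\ \alpha'=0. \tag{16}$$
Indeed, $A$ is injective, so $\rho*\alpha*\alpha'=0$. The Fourier transform of $\rho$ does not vanish near the origin, and those of $\alpha$ and $\alpha'$ are entire. One of the latter must therefore vanish identically.

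### C. Proof of the criterion

For the rest of Sec. III write $\mu^+=s+a$ and $\mu_R^+=s_R+a_R$. We first show that
$$\lambda(s)\le1,\qquad\text{with equality if }a\ne0. \tag{17}$$

If $a\ne0$, then $\langle a,f_s\rangle>0$, because $2a=\mu^+-\mu^-$. By (6) and (13), $K_sa=a$. Taking the scalar product with $f_s$ gives $\lambda(s)=1$.

If $a=0$, then $a_R\to0$, while $a_{R+1}=K_{s_R}a_R$. Suppose that $\lambda(s)>1$. Then $K_{s_R}f_s\ge f_s$ on $[-r,r]$ for large $R$, so
$$\langle a_{R+1},f_s\rangle\ge\langle a_R,f_s\rangle>0 .$$
This contradicts $a_R\to0$ and proves (17).

In the case of uniqueness, every paramagnetic sequence is enclosed by $\mu_R^\pm$ and so converges to $s$. Thus $\Lambda=\lambda(s)\le1$.

Conversely, assume $\Lambda\le1$. Put $d_R=s-p_R$ and $\bar s_R=(s+p_R)/2$. Since $F(s,s)-F(p_R,p_R)=2F(\bar s_R,d_R)$, Eq. (6) yields the exact relation
$$d_{R+1}=K_{\bar s_R}d_R+F(a,a). \tag{18}$$
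Take the scalar product with $d_{R+1}$. The function $d_R$ is odd, so the first term is controlled by (ii), the convexity of $\lambda$, and (17). By (15) and $K_sa=a$, the second term equals $\frac12\langle a,(K_{p_{R+1}}-1)a\rangle$. Hence
$$\|d_{R+1}\|^2\le q\,\frac{1+\lambda(p_R)}2\,\|d_R\|\,\|d_{R+1}\|+\frac{\lambda(p_{R+1})-1}2\,\|a\|^2. \tag{19}$$

The finite number $\delta=\limsup\|d_R\|$ therefore satisfies $\delta^2\le q\delta^2$, so $d_R\to0$. Equation (18) now forces $F(a,a)=0$, and (16) gives $a=0$. This proves (8).

### D. Order of the transition

We claim that $\mu^\pm$ are the only fixed points $s'+a'$ with $\lambda(s')\le1$. Given such a fixed point, put $d=s-s'$ and $\bar s=(s+s')/2$. By (6),
$$(1-K_{\bar s})d=F(a,a)-F(a',a').$$
Applying (15) twice, with $K_sa=a$ and $K_{s'}a'=a'$, gives
$$2\langle d,(1-K_{\bar s})d\rangle+\langle a,(1-K_{s'})a\rangle+\langle a',(1-K_s)a'\rangle=0. \tag{20}$$
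The last two terms are non-negative, and the first is at least $2(1-q)\|d\|^2$. Thus $d=0$ and $F(a-a',a+a')=0$. By (16), $a'=\pm a$, as claimed.

Now consider a convergent sequence of parameters $(\beta,\rho)$. Any weak limit point of the corresponding laws $\mu^+$ is a fixed point for the limiting parameters. It has non-negative mean, and by (17) its symmetric part has $\lambda\le1$. It must therefore be the law $\mu^+$ of the limiting parameters. Hence $\mu^+$ and $m$ are continuous everywhere.

Next restrict the parameters to a small neighbourhood of a point of uniqueness. There $\varepsilon=\int g\,d\mu^+$ is small. Both $p_R$ and $s$ lie between $\mu_R^-$ and $\mu_R^+$, so $\limsup W(p_R,s)\le2\varepsilon$. By (11) and (17), $\Lambda\le1+C\varepsilon$. We shrink the neighbourhood until $q(1+C\varepsilon)<q'<1$ for a fixed $q'$. The relation
$$p_{R+1}-p_R=K_{(p_R+p_{R-1})/2}\,(p_R-p_{R-1})$$
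and (ii) then show that $p_R$ converges geometrically to a fixed point $p$. The same estimate applied to the difference of two symmetric fixed points shows that $p$ is unique. By compactness, $p$ and $\Lambda=\lambda(p)$ depend continuously on the parameters.

It remains to prove (9) for $a\ne0$. Writing $\asymp$ for two-sided bounds up to constants, we show in Appendix 2 that
$$m\asymp\varepsilon,\qquad\|a\|\asymp\varepsilon,\qquad\|F(a,a)\|\asymp\varepsilon^2. \tag{21}$$
Let $v=a/\|a\|$ and $\bar s=(s+p)/2$. On odd functions the spectrum of $1-K_{\bar s}$ lies in $[1-q',2]$. Equations (15) and (18) thus give
$$\langle v,K_pv\rangle-1=\frac2{\|a\|^2}\big\langle F(a,a),(1-K_{\bar s})^{-1}F(a,a)\big\rangle\asymp\varepsilon^2. \tag{22}$$

The vector $v$ is the leading eigenvector of $K_s$, with eigenvalue $1$, and $\Delta:=\|K_p-K_s\|\le C\varepsilon$. Splitting a unit vector into its components along $v$ and orthogonal to $v$, and using (ii), we obtain
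$$\langle v,K_pv\rangle\le\lambda(p)\le\langle v,K_pv\rangle+\frac{\Delta^2}{1-q-\Delta}.$$
Hence $\Lambda-1\asymp\varepsilon^2\asymp m^2$, which is (9).

## IV. Phase diagram for the dichotomous field

From now on $\rho=\frac12(\delta_h+\delta_{-h})$.

### A. An explicit upper bound

For $k=2$ the temperature $T_c$ is given by $2\theta=1$. Let $T<T_c$. Bruinsma's argument, as reviewed in [3], considers the chessboard configurations, in which the two successors of every vertex carry opposite fields. For these the iteration is $u\mapsto A(u+h)+A(u-h)$. His line is where $u=0$ loses stability:
$$2A'(h_B)=1,\qquad\cosh2\beta h_B=2\sinh2\beta J-\cosh2\beta J. \tag{23}$$
Note that $0<h_B<J$. We show that *for every $0<T<T_c$ there is $\delta(T)>0$ such that the paramagnetic phase is unique for all*
$$h>h_B(T)-\delta(T). \tag{24}$$

Let $G_L$ be the function in (3) with $J$ replaced by $L\in\mathbb R$. Regrouping the four hyperbolic tangents gives
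$$G(u):=A'(u+h)+A'(u-h)=G_{J+h}(u)+G_{J-h}(u).$$
For $h\ge J$ the second term is non-positive, so $G<1$. For $h_B\le h<J$ both terms decrease strictly with $|u|$, so $G(u)<G(0)=2A'(h)\le1$ for $u\ne0$.

For any symmetric law $s$, define $Q\phi(g)=2\,\mathbb E[A'(g+\xi)\,\phi(A(g+\xi))]$. Then (7) reads $\lambda(s)=\lim\,(Q^n1(0))^{1/n}$. For $h\ge h_B$,
$$Q1(g)=\int G(g+g')\,ds(g')\le1,$$
with equality for at most one $g$. Since $A(g+\xi)$ is not deterministic, $Q^21<1$ on the compact interval $I$. Thus $\lambda(s)<1$.

The maximum of $\lambda(s)$ over $s$ is attained and is continuous in $h$. It therefore stays below one slightly beneath $h_B$, and (8) gives (24).

In particular, *the Gibbs state is almost surely unique at all positive temperatures if and only if $h\ge J$*. The "only if" part is the comparison with a constant field used in [2]. For $h<J$ and $g_0=(J+h)/2$, one has $A(2g_0-h)=A(J)\ge g_0$ at low temperature, whence $g^+\ge g_0>0$.

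### B. The transition near $T_c$

Let $b=\beta h$ be small, let $\theta$ be close to $1/2$, and let $p$ be a symmetric fixed point. Put $X=\beta(h_y+g_1+g_2)$ with independent $g_i$ of law $p$, and $u=\beta A(X/\beta)$. Then $u$ has the law of $\beta g_1$, so
$$\mathbb EX^2=b^2+2\mathbb Eu^2,\qquad\mathbb EX^4=b^4+12b^2\,\mathbb Eu^2+6(\mathbb Eu^2)^2+2\mathbb Eu^4 .$$
Since $|u|\le\theta|X|$ and $2\theta^2<1$, these moments are $O(b^2)$ and $O(b^4)$ respectively. From $u^2=\theta^2X^2+O(X^4)$ we then obtain $\mathbb Eu^2=\theta^2b^2/(1-2\theta^2)+O(b^4)$.

As $\mathbb E\xi=0$, Taylor expansion of (10) gives $\|K_p-2D^2\|=O(b^2)$. The operator $2D^2$ has the simple leading eigenvalue $2\theta$, with eigenfunction $1$. First order perturbation theory yields
$$\lambda(p)=2\theta\,\mathbb E\cosh^{-2}\beta\xi+O(b^4)=2\theta\Big(1-\frac{1-\theta^2}{1-2\theta^2}\,b^2\Big)+O(b^4).$$

By Sec. III, $\lambda(p)=1$ on the boundary of the uniqueness region. Every transition point $(T,h_c)$ has $h_c<h_B$, and $h_B\to0$ as $T\uparrow T_c$. All transition points near $T_c$ therefore satisfy
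$$2\tanh\beta J-1=\tfrac32(\beta h_c)^2+O\big((\beta h_c)^4\big). \tag{25}$$
Expanding (23) gives the coefficient $3/4$ instead of $3/2$. Thus $h_c/h_B\to1/\sqrt2$ as $T\uparrow T_c$.

### C. Coexistence for degree $k\ge3$

We finally show that *for every $k\ge3$ there is an open region of the $(T,h)$ plane in which the model is ferromagnetic although the paramagnetic state is stable.*

Put
$$h=(k-1)J+(2\beta)^{-1}\ln\kappa,\qquad c_k=(k-1)^{k-1}/k^k. \tag{26}$$
Choose $\kappa=0.29$ for $k=3$, $\kappa=1/5$ for $k=4$, and $\kappa=c_k$ for $k\ge5$. In each case $\kappa<2c_k$. We take $\beta$ large.

The definition of $A$ implies $e^{2\beta(J-A(x))}\le1+e^{-2\beta(x-J)}$. Hence $E_R=\mathbb E\,e^{2\beta(J-g_R^+)}$ satisfies $E_0=1$ and
$$E_{R+1}\le1+\tfrac\kappa2\big(1+e^{-4\beta h}\big)E_R^k\le1+c_kE_R^k .$$
By induction $E_R\le k/(k-1)$. Jensen's inequality gives $\mathbb Eg^+\ge J-(2\beta)^{-1}\ln\frac k{k-1}>0$, so the model is ferromagnetic.

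Now let $p_R$ be the laws generated by (2) from any symmetric $p_0$. Appendix 3 shows that there is $\gamma<1$ such that, for large $\beta$ and all $R\ge1$,
$$k\sup_{g\in I}\mathbb E\,A'(h_y+g+g_2+\dots+g_k)\le\gamma, \tag{27}$$
where the $g_i$ are independent with law $p_R$. The mean linear response to the boundary condition therefore decays at least as fast as $\gamma^R$.

Small finite perturbations decay as well. Let $\mu_R$ be another sequence of laws generated by (2). Replacing the $k$ inputs one at a time, and using that $A''$ is bounded, gives for $R\geq1$
$$W(\mu_{R+1},p_{R+1})\le\big[\gamma+C\,W(\mu_R,p_R)\big]\,W(\mu_R,p_R).$$
The first step increases $W$ by at most a factor $k$. All these estimates persist for $\kappa$ in a small interval, so the region is open.

## V. Discussion

For $k=2$, the criterion (8) replaces the upper bounds of [2,3] by a condition that is necessary as well as sufficient. Wherever ferromagnetic phases exist, every symmetric fixed point has $\lambda>1$. The magnetization never jumps, whatever the symmetric field distribution. This proves at positive temperature the continuity observed in [7] and justifies the criterion used in [8].

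It also decides the alternative posed in [3]. There is no coexistence region, and by (24) Bruinsma's lower bound fails at every $0<T<T_c$. According to (25), it is off by a factor $\sqrt2$ even asymptotically close to $T_c$.

One of the quantities sampled in [3] is the mean derivative $\chi_R$ of the central effective field with respect to $g^b$ at $g^b=0$. Up to bounded factors it equals $(K_{p_0}\cdots K_{p_{R-1}}1)(0)$ with $p_0=\delta_0$. If $p_R\to p$, then $K_{p_R}f_p/f_p\to\lambda(p)$ uniformly on $[-r,r]$, and so $\chi_R^{1/R}\to\lambda(p)$. By Sec. III D this holds in a neighbourhood of the whole uniqueness region. The onset of exponential growth of $\chi_R$ thus marks the true phase boundary.

Degree two is special because the iteration of laws is quadratic, so that a magnetization acts on its own stability only through (15). For $k\ge3$ there are further terms of third and higher order in $a$, and Sec. IV C shows that the criterion then fails. This confirms the coexistence found numerically for $k=3$ in [7].

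Some questions remain open. We have no closed formula for $\Lambda$, and we have not shown that the transition points form a single curve $h_c(T)$. The convergence of $p_R$ deep in the ferromagnetic regime is not proved, although (8) does not require it. For $k\ge3$ the exact boundary of uniqueness is still unknown.

## Appendix

### 1. Spectrum of the operator (10)

Write $K=K_s$ and $\ell=\|K\|>0$. Then
$$K^n\psi=2^n\,\mathbb E\big[\Phi_n'\cdot(\psi\circ\Phi_n)\big],$$
where $\Phi_n$ is a composition of $n$ independent maps $\varphi_\xi$. Each $\Phi_n$ is an increasing Möbius map of $[-r,r]$ into itself, with no pole in the unit disc. Hence $\Phi_n'(z)=\Phi_n'(0)/(1+cz)^2$ with $|c|\le1$. The values of $\Phi_n'$ on $[-r,r]$ thus differ by at most the factor $(1+r)^2/(1-r)^2$. By (3), the image of $[-r,r]$ has length $O(\theta^n)$.

Let $\mathcal E\ne\{0\}$ be the eigenspace of $K^2$ for the eigenvalue $\ell^2$. The functions $\ell^{-2n}K^{2n}1$ converge to the projection $f$ of $1$ onto $\mathcal E$. For non-zero $\psi\in\mathcal E$, positivity of $K$ gives $|\psi|\le f\cdot\max_{[-r,r]}|\psi|$ on $[-r,r]$. So $f$ is not identically zero there. By the bound on $\Phi_n'$, it is strictly positive.

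Let $\psi/f$ attain its maximum $M$ on $[-r,r]$ at $z_1$ and its minimum $M'$ at $z_2$. The function $Mf-\psi$ is non-negative, and $K^{2n}(Mf-\psi)(z_1)=0$. Hence $\psi/f=M$ at $\Phi_{2n}(z_1)$ almost surely. In the same way, $\psi/f=M'$ at $\Phi_{2n}(z_2)$. These two points approach each other as $n\to\infty$, so $M=M'$.

Thus $\mathcal E$ is spanned by $f$. It follows that $Kf=\pm\ell f$ and $Pf=\pm f$, and positivity selects the plus signs. All other eigenvalues have modulus less than $\ell$. Consequently $\ell^{-n}K^n1(0)\to f(0)>0$. Since
$$\Phi_n'(0)=\frac{w'(A(x_n))}{w'(0)}\prod_{l=1}^nA'(x_l)$$
and $w'$ is bounded above and below on $I$, the limit (7) exists and $\lambda(s)=\ell$. This proves (i).

The ratio of the second to the first singular value of $K_s$ is less than one and is continuous in $(\beta,\rho,s)$. The symmetric laws on $I$ form a compact set, which gives (ii).

### 2. The bounds (21)

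The function $u\mapsto\int\tanh\beta(h+u)\,d\rho(h)$ is odd, and its derivative is bounded above and below on $[-3J,3J]$. Comparing its values at $\sum g_i^+$ and $\sum g_i^-$ gives $m\asymp\varepsilon$.

Define the probability measure $d\omega(g)=(2\varepsilon)^{-1}\,\mathbb P(g^-\le g<g^+)\,dg$ on $I$. For smooth $\phi$ one has $\int\phi\,da=\varepsilon\int\phi'\,d\omega$. By (12),
$$\langle a,\psi\rangle=\varepsilon\int\psi(w)\,w'\,d\omega,\qquad\langle F(a,a),\psi\rangle=\varepsilon^2\int\frac{d^2}{dx^2}\Psi(r\tanh\beta x)\,d\nu(x),$$
where $\nu=\rho*\omega*\omega$. On $[-r,r]$, both $|\psi|$ and $|\psi'|$ are at most $C\|\psi\|$. This gives the two upper bounds. The choice $\psi=1$ gives the lower bound on $\|a\|$.

For any probability measure $\omega$ on $I$, the last integral is a non-zero functional of $\psi$. Otherwise $\int\phi''\,d\nu=0$ for all polynomials $\phi$ in $\tanh\beta x$. By $C^2$ approximation in the variable $\tanh\beta x$, the same would hold for all smooth $\phi$ of compact support. Then $\nu$ would have an affine density on $\mathbb R$, which is impossible for a probability measure.

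The norm of this functional is lower semicontinuous in $(\beta,\rho,\omega)$, and the set of $\omega$ is compact. The norm is therefore bounded below, locally uniformly in $(\beta,\rho)$.

### 3. The bound (27)

By symmetry we may set $h_y=-h$ and give $g$ a random sign. Let $v_1\le\dots\le v_k$ be the ordered moduli of $g,g_2,\dots,g_k$. The expectation in (27) equals $2^{-k}\,\mathbb E\,\Gamma$, where
$$\Gamma=\sum_{N\subset\{1,\dots,k\}}A'(X_N-h),\qquad X_N=\sum_{i\notin N}v_i-\sum_{i\in N}v_i .$$
We must bound $\mathbb E\,\Gamma$ by a constant smaller than $2^k/k$. Equation (3) gives
$$A'(x)\le\frac1{1+e^{-2\beta(x+J)}},\qquad A'(x)\le\frac1{1+e^{2\beta(x-J)}}. \tag{A1}$$
We also use that, for positive $Y,Y'$,
$$\frac1{1+Y}+\frac1{1+Y'}\le\frac2{1+c}\qquad\text{if }YY'\ge c^2\text{ and }0<c\le1. \tag{A2}$$
To see this, it suffices to take $YY'=c^2$. The left side is then $1+(1-c^2)/(1+Y+Y'+c^2)$, and $Y+Y'\ge2c$.

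Put $\eta=J/10$. By (A1), terms with $X_N\le(k-2)J-\eta$ tend to zero uniformly as $\beta\to\infty$. We drop them, so all bounds below hold up to $o(1)$. This removes every $N$ with $|N|\ge2$ except $\{1,2\}$, because such $N$ have $X_N\le(k-3)J$.

*The case $v_2\le\eta$.* The sets $\{j\}$ with $j\ge3$ also drop out. Pair $\emptyset$ with $\{1,2\}$, and $\{1\}$ with $\{2\}$. In each pair, the product of the exponentials in the first bound of (A1) is at least $\kappa^2$. Hence $\Gamma\le4/(1+\kappa)$.

*The case $v_2>\eta$.* Now $\{1,2\}$ drops out. Put $Z_j=e^{2\beta(J-v_j)}$ and $\Pi=\prod_jZ_j$, so that $Z_1\ge\dots\ge Z_k\ge1$. Using the second bound of (A1) for $N=\emptyset$ and the first for $N=\{j\}$, we get
$$\Gamma\le\sum_{j=0}^k\frac1{1+Y_j},\qquad Y_0=\frac1{\kappa\Pi},\quad Y_j=\frac{\kappa\Pi}{Z_j^2}.$$

**Degree $k\ge5$.** Both cases give $\Gamma\le k+1<2^k/k$.

**Degree $k=4$.** The first case gives $\Gamma\le10/3$. In the second, $Y_1Y_2\ge\kappa^2$ and $Y_3Y_4\ge\kappa^2\Pi$. By (A2), $\Gamma\le\frac{10}3+\frac9{14}$ if $\Pi\le9$, and $\Gamma\le\frac53+\frac54+1$ if $\Pi\ge9$. All three bounds are below $4$.

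**Degree $k=3$.** The first case gives $\Gamma<3.11$. In the second, $Y_1Y_2=(\kappa Z_3)^2$ and $Y_0Y_3=Z_3^{-2}$. If $\kappa Z_3\le1$, three applications of (A2) yield
$$\Gamma\le\frac2{1+\kappa Z_3}+\frac2{1+1/Z_3}\le\frac4{1+\sqrt\kappa}<2.6 .$$
If $\kappa Z_3>1$, then $Y_1Y_2>1$ and $Y_3>1$, so $\Gamma\le5/2$.

It remains to control the probability of the first case. For $R\ge1$, a variable of law $p_R$ has the modulus $|A(X_N-h)|$, where $N$ is uniformly distributed and the $v_i$ come from $p_{R-1}$. Unless $N=\emptyset$ or $N=\{1\}$, one has $X_N\le J$, and this modulus is close to $J$. Thus $p_R([-2\eta,2\eta])\le1/4$.

* If $|g|>\eta$, the first case has probability at most $1/16$. Hence $\mathbb E\,\Gamma\le(15\cdot2.6+3.11)/16<2.64$.
* If $|g|\le\eta$, both other moduli exceed $2\eta$ with probability at least $9/16$. In that event only $\emptyset$ and $\{1\}$ contribute, so $\Gamma\le2$. Hence $\mathbb E\,\Gamma\le(9\cdot2+7\cdot3.11)/16<2.5$.

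Both values are below $8/3$, which completes the proof of (27).
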